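# An elliptic analogue of Graf's product formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** A product formula is proved for the eigenfunctions of van Diejen's elliptic difference operator, with all eight coupling parameters free. As in Graf's formula for the Bessel function, three different operators take part. The kernel is an elliptic hypergeometric double integral, whose role had been predicted from dualities in gauge theory. Product formulas for Askey–Wilson and Al-Salam–Chihara polynomials follow as limiting cases.

## 1. Introduction and formulation of results

The Fourier coefficients of Graf's addition formula [18, §11.3] give the product formula

$$J_{\nu+m}(x)J_m(y)=\frac1{2\pi}\int_0^{2\pi}J_\nu\Bigl(\sqrt{x^2+y^2-2xy\cos\psi}\Bigr)\Bigl(\frac{x-ye^{-\mathrm i\psi}}{x-ye^{\mathrm i\psi}}\Bigr)^{\nu/2}e^{-\mathrm im\psi}\,d\psi \tag{1.1}$$

for $0<y<x$. It links eigenfunctions of three different Bessel operators by a kernel that does not depend on the common eigenvalue.

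Analogues of (1.1) for $q$-Bessel functions were given by Koornwinder and Swarttouw [10] and by Koelink [7], among others; see the survey [8]. Product formulas are also known for continuous $q$-ultraspherical polynomials [12], relativistic conical functions [6] and Heun functions [9]. The operators behind these functions are degenerations of the eight-parameter operator of van Diejen [4], also called the relativistic Heun operator. Its eigenfunctions were constructed by Ruijsenaars [16] by Hilbert space methods. In general they have no known closed form, so the series manipulations of [7], [10], [12] are not available.

We prove a product formula for these eigenfunctions. The kernel is an integral of type $A_2$ from the class studied by Rains [13]. Razamat and Sabag [14] attached it to the E-string theory on a three-punctured sphere, and Nazzal, Nedelin and Razamat [11] argued from conjectural dualities that it should be a kernel function for van Diejen's operator. The choice of the kernel is due to them. As far as we know, the two theorems below have not been proved before. For the one-parameter Lamé subfamily there is a simpler kernel, see van de Bult [3] and Gaiotto, Rastelli and Razamat [5].

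The difference equations for the kernel are proved in §2, the product formula in §3, and completeness of the eigenfunctions in §4. Special and limiting cases are treated in §5.

For $0<|p|,|q|<1$ put $\kappa=(p;p)_\infty(q;q)_\infty$ and

$$\theta(x)=\theta(x;p)=(x,p/x;p)_\infty,\qquad \Gamma(x)=\prod_{i,j\ge0}\frac{1-p^{i+1}q^{j+1}/x}{1-p^iq^jx}.$$

Several arguments, or a sign $\pm$, denote a product; thus $\Gamma(ax^\pm)=\Gamma(ax)\Gamma(a/x)$. We use

$$\theta(px)=\theta(1/x)=-\frac{\theta(x)}x,\quad \Gamma(qx)=\theta(x)\Gamma(x),\quad \Gamma(x,pq/x)=1,\quad \frac1{\Gamma(x^\pm)}=\theta(x;p)\theta(1/x;q), \tag{1.2}$$

and $(1-x)\Gamma(x)\to1/\kappa$ as $x\to1$.

Let $a,b,c,d_1,\dots,d_6$ have modulus less than $1$ and satisfy

$$a^2b^2c^2d_1\cdots d_6=(pq)^3. \tag{1.3}$$

Let $dw$ be the normalised Haar measure on $T=\{w:|w_i|=1,\ w_1w_2w_3=1\}$, and put $\Delta(w)=\prod_{i\ne j}\Gamma(w_i/w_j)^{-1}$. For $x,y,z$ on the unit circle the kernel is

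$$K(x,y,z)=\frac{\kappa^2}6\int_T\prod_{i=1}^3\Gamma(aw_ix^\pm,bw_iy^\pm,cw_iz^\pm,d_1/w_i,\dots,d_6/w_i)\,\Delta(w)\,dw. \tag{1.4}$$

It is symmetric in $p,q$ and in the three pairs $(a,x)$, $(b,y)$, $(c,z)$.

To the variable $x$ we attach the numbers $(U_1,\dots,U_8)=(ad_1,\dots,ad_6,ab^2,ac^2)$, the function $\Theta(x)=\prod_j\theta(U_j/qx)$, and the operator

$$A_1f(x)=V(x)f(qx)+V(1/x)f(x/q)+B(x)f(x),$$

$$V(x)=\frac{\Theta(x)}{\theta(x^2,qx^2)},\qquad B(x)=\sum_\omega\frac{\varepsilon_\omega\Theta(\omega)}{2\omega^2}\,\frac{\theta(\mathrm ix^\pm)}{\theta(\mathrm i\omega^\pm,x^\pm/\omega)}.$$

The sum runs over $\omega=\pm q^{-1/2}$, with $\varepsilon_\omega=1$, and $\omega=\pm(p/q)^{1/2}$, with $\varepsilon_\omega=(p/a\omega)^3$.

Conjugation by $\Gamma(U_8x^\pm)$ gives the usual form of van Diejen's operator. Its shift coefficient is $\prod_j\theta(u_jx)/\theta(x^2,qx^2)$, where $u=(pq/U_1,\dots,pq/U_7,U_8)$. Condition (1.3) puts no constraint on $u$. Indeed, if $t^4u_1\cdots u_8=(pq)^4$, take $a^3=t^2u_8$, $c=a/t$, $b^2=pq/au_7$ and $d_j=pq/au_j$.

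The operators $A_2$ in $y$ and $A_3$ in $z$ are defined by permuting the three pairs. Interchanging $p$ and $q$ gives $\tilde A_1,\tilde A_2,\tilde A_3$.

**Theorem 1.1.** *The kernel $K$ extends meromorphically to $(\mathbb C^*)^3$. After suitable constants are added to $A_2,A_3,\tilde A_2,\tilde A_3$,*

$$A_1K=A_2K=A_3K,\qquad \tilde A_1K=\tilde A_2K=\tilde A_3K. \tag{1.5}$$

Outside §2 these constants are included in the operators.

Call the parameters *admissible* if $p,q,a,b,c,d_j\in(0,1)$ satisfy (1.3) and the numbers $U_j$ of all three variables exceed $pq$. The admissible set is convex in logarithmic coordinates. For given $p,q$ it is an eight-dimensional neighbourhood of $a=b=c=d_j=(pq)^{1/4}$.

For admissible parameters $K$ is real on the torus, and

$$d\nu(x)=\frac{\kappa}{\Gamma(x^{\pm2})}\frac{dx}{4\pi\mathrm ix},\qquad dm_1(x)=\frac{d\nu(x)}{\prod_{j=1}^8\Gamma(U_jx^\pm)}$$

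are positive measures on the unit circle. Define $m_2,m_3$ by permuting the pairs. Let $H_k$ be the real Hilbert space of functions in $L^2(m_k)$ that are *even*, meaning $f(x)=f(1/x)$. Our main result is the following.

**Theorem 1.2.** *Let the parameters be admissible.*

(i) *There are orthonormal systems $\varphi_n,\psi_n,\chi_n$ in $H_1,H_2,H_3$ and constants $C_n>0$ such that $K=\sum_nC_n\,\varphi_n\otimes\psi_n\otimes\chi_n$. In particular, for $|x|=|y|=1$,*

$$C_n\,\varphi_n(x)\,\psi_n(y)=\int K(x,y,z)\,\chi_n(z)\,dm_3(z). \tag{1.6}$$

(ii) *The functions $\varphi_n,\psi_n,\chi_n$ are meromorphic on $\mathbb C^*$. They are eigenfunctions of $A_1,A_2,A_3$, respectively, with a common eigenvalue. The same holds for $\tilde A_1,\tilde A_2,\tilde A_3$.*

(iii) *Order the pairs so that $c\ge a,b$. If none of $a^2c^4$, $b^2c^4$, $c^2/d_1,\dots,c^2/d_6$ has the form $p^iq^j$ with $i,j\in\mathbb Z_+$, then the three systems are orthonormal bases.*

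## 2. Proof of the difference equations

We need two lemmas. The first locates the poles of

$$I(t;d)=\frac{\kappa^2}6\int_Tg(w_1)g(w_2)g(w_3)\Delta(w)\,dw,\qquad g(w)=\prod_{r=1}^L\Gamma(t_rw,d_r/w),$$

which is defined at first for $|t_r|,|d_r|<1$. No balancing condition is imposed. For related results see the appendix of [13].

**Lemma 2.1.** *For $0<|p|,|q|,|d_r|<1$ the function $I$ extends to all $t\in(\mathbb C^*)^L$, meromorphically in all variables. Its poles lie on the hypersurfaces*

$$t_rd_sp^iq^j=1\quad(i,j\ge0),\qquad t_rt_st_up^iq^j=1\quad(i,j\ge k),$$

*where $k=0,1,3$ according as $r,s,u$ take three, two or one distinct values.*

*Proof.* Put $Z=w_1w_2w_3$, and for a polynomial $P$ let

$$J_m=\frac{\kappa^2}6\int_{\mathcal C^3}Z^{-m}P(Z)\,\Delta(w)\prod_{i=1}^3g(w_i)\frac{dw_i}{2\pi\mathrm iw_i}.$$

The cycle $\mathcal C$ winds once around $0$ and the poles $d_sp^iq^j$, and not around the poles $1/\beta$, where $\beta=t_rp^iq^j$. Since $\Delta$ is holomorphic, $J_m$ has poles only on the first family of hypersurfaces. Their order is at most $3$, one for each integration. For $|t_r|<1$, Fourier inversion in $Z$ gives

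$$P(1)\,I=\sum_{m\in\mathbb Z}J_m. \tag{2.1}$$

Restrict to $|t_r|<b_0$, where $b_0>1$, and keep $|p|,|q|$ away from $1$. Choose $M$ so that $|1/\beta|>4b_0^2$ whenever $i>M$ or $j>M$. Take $P(Z)=\prod(1-\beta_1\beta_2\beta_3Z)$. The product runs over the triples of labels $(r,i,j)$ with $i,j\le M$ in which any two labels with the same $r$ differ both in $i$ and in $j$. The zeros of $P(1)$ lie on the second family.

As $m\to-\infty$, $J_m$ decays exponentially, because $\mathcal C$ can be chosen inside the unit disc.

For $m\to+\infty$ take generic parameters, so that the poles of $g$ are simple. Replace $\mathcal C$ by a circle of radius between $2b_0^2$ and $4b_0^2$, picking up residues. All triple residues vanish, either because of $P$, or because $\Delta=0$ when some $w_i/w_j$ lies in $p^{\mathbb Z}\cup q^{\mathbb Z}$. In the remaining terms $|Z|\ge2$, so $J_m=O(2^{-m})$.

These estimates are locally uniform off a hypersurface. After the denominators of the first family are cleared, the maximum principle makes them locally uniform everywhere. So (2.1) gives the continuation. $\square$

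The kernel $K$ is the case $t=(ax^\pm,by^\pm,cz^\pm)$. Write its integrand as $\Phi=W\,\Pi_a\Pi_b$, where $\Pi_a=\prod_i\Gamma(aw_ix^\pm)$ and $\Pi_b=\prod_i\Gamma(bw_iy^\pm)$. For a permutation $(i,j,l)$ of $(1,2,3)$ and an auxiliary variable $\zeta$ put

$$N_{ij}=\frac{z\,\theta(cw_iz^\pm,cw_l\zeta^\pm,d_1/w_j,\dots,d_6/w_j)}{cw_l\,\theta(z\zeta^\pm,w_i/w_j,qw_i/w_j,w_i/w_l,w_l/w_j)},\qquad X_{ij}=N_{ij}\,\theta\Bigl(\frac{a^2}{qw_i},\frac{b^2}{w_j}\Bigr)\frac{\theta(aw_ix^\pm)}{\theta(aw_jx^\pm/q)}.$$

Let $Y_{ij}$ be $X_{ij}$ with $(a,x)$ and $(b,y)$ interchanged.

**Lemma 2.2.** *For $w_1w_2w_3=1$,*

$$(A_1-A_2)\Phi=\Bigl(E+\sum_{i\ne j}(X_{ij}-Y_{ij})\Bigr)\Phi, \tag{2.2}$$

*where $E$ does not depend on $w,x,y$.*

*Proof.* We may take generic parameters. The shift $x\mapsto qx$ multiplies $\Phi$ by

$$R(x)=\prod_{i=1}^3\frac{\theta(aw_ix)}{\theta(aw_i/qx)}.$$

By (1.2) and (1.3), $V(px)=a^6(pq)^{-3}V(x)$ and $R(px)=a^{-6}(pq)^3R(x)$. Hence

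$$F_a=V(x)R(x)+V(1/x)R(1/x)+B(x)-\sum_{i\ne j}X_{ij}$$

is invariant under $x\mapsto px$ and $x\mapsto1/x$. Its poles in $x$ are at most simple, and we show that they all cancel.

Those at $x^2\in p^{\mathbb Z}$ cancel by the two invariances. At the points $\omega$ we have $R(\omega)=1$ if $\omega^2=1/q$, and $R(\omega)=-(p/a\omega)^3$ if $\omega^2=p/q$. In both cases $R(x)/\theta(qx^2)\sim\varepsilon_\omega/2\theta(x/\omega)$. Since $\theta(\omega^{-2})=-\omega^{-2}\theta(\omega^2)$, the poles of $VR$ and $B$ at $\omega$ cancel.

It remains to consider $x=aw_j/q$. There the coefficient of $1/\theta(aw_j/qx)$ in $VR$ is $D\,\theta(c^2/w_j)$, with

$$D=\frac{\theta(d_1/w_j,\dots,d_6/w_j,\ b^2/w_j,\ a^2/qw_i,\ a^2/qw_l)}{\theta(x^2,w_i/w_j,w_l/w_j)}.$$

The corresponding coefficient in $X_{ij}+X_{lj}$ is

$$D\,\frac{z\,\bigl[\theta(cw_iz^\pm,cw_l\zeta^\pm)-\theta(cw_i\zeta^\pm,cw_lz^\pm)\bigr]}{cw_l\,\theta(z\zeta^\pm,w_i/w_l)}.$$

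The two agree by the Weierstrass identity

$$\theta(uz^\pm,v\zeta^\pm)-\theta(u\zeta^\pm,vz^\pm)=\frac vz\,\theta(uv^\pm,z\zeta^\pm).$$

So $F_a$ does not depend on $x$. Likewise the function $F_b$ formed from $A_2$ and the $Y_{ij}$ does not depend on $y$.

Now regard $E=F_a-F_b$ as a function of $w$. By (1.2) and (1.3), each of $R$, $X_{ij}$, $Y_{ij}$ is unchanged under $(w_i,w_l)\mapsto(pw_i,w_l/p)$ and under $(w_j,w_l)\mapsto(pw_j,w_l/p)$. So $E$ lives on a compact complex torus. Being independent of $x,y$, it has at most simple poles along $w_i=w_j$ and $w_j=qw_i$. The former are absent because $E$ is symmetric in $w$. The latter are absent because $(X_{ij}-Y_{ij})/N_{ij}$ vanishes at $w_j=qw_i$. Hence $E$ is constant. $\square$

*Proof of Theorem 1.1.* By Lemma 2.1 we may assume $|a|,|b|,|p|<|q|$ and $|x|=|y|=|z|=1$. Let $\sigma$ be the involution $(w_i,w_j)\mapsto(w_j/q,qw_i)$. Up to factors free of $w_i$ and $w_j$, the product $WN_{ij}$ equals

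$$\frac{\Gamma(qcw_iz^\pm,cw_jz^\pm)\prod_r\Gamma(d_r/w_i,qd_r/w_j)}{\Gamma(q^2w_i/w_j,\ w_j/w_i,\ qw_i/w_l,\ w_j/w_l,\ w_l/w_i,\ qw_l/w_j)},$$

which is $\sigma$-invariant. Moreover $\Pi_a\circ\sigma=\Pi_a\,\theta(aw_ix^\pm)/\theta(aw_jx^\pm/q)$, and similarly for $\Pi_b$. It follows that $(\Phi X_{ij})\circ\sigma=\Phi Y_{ij}$.

The function $\Phi X_{ij}$ is holomorphic for $|w_l|=1$, $1\le|w_i|\le1/|q|$. Indeed, $\Delta$ cancels the factors $\theta(w_i/w_j,w_i/w_l,w_l/w_j)$. It also cancels the only zero $w_j=qw_i$ of $\theta(qw_i/w_j)$ in this region. So $T$ can be moved to $\sigma(T)$, and $\int_T\Phi X_{ij}\,dw=\int_T\Phi Y_{ij}\,dw$.

Integration of (2.2) now gives $(A_1-A_2)K=EK$. The kernel is not identically zero, since it has a positive limit for $0<q<1$, $a=b=c=d_j=(pq)^{1/4}$ and $p\downarrow0$. Therefore $E$ does not depend on $\zeta$. By its definition, $E$ is invariant under $z\mapsto pz$, and its poles in $z$ lie in $\zeta^{\pm1}p^{\mathbb Z}$. So it has no poles in $z$ and is constant. The other equations follow by symmetry. $\square$

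## 3. Proof of the product formula

From now on the parameters are admissible. We first derive an associativity relation from (1.5). The use of Casorati determinants for both bases follows Ruijsenaars [16].

**Lemma 3.1.** *For $x,x',z,z'$ on the unit circle,*

$$\int K(x,y,z)K(x',y,z')\,dm_2(y)=\int K(x,y,z')K(x',y,z)\,dm_2(y). \tag{3.1}$$

*The same holds after any permutation of the three pairs.*

*Proof.* The admissible set is connected and invariant under permutations of the pairs. Both sides are real analytic on it. So it suffices to prove (3.1) for $(p,a,b,c,d_j)$ close to $(q,q^{1/2},q^{1/2},q^{1/3},q^{5/9})$, with $q^2<p<q$ and $\log p/\log q$ irrational.

Let $\mathcal R_1$ consist of the $f\in H_1$ that are holomorphic near the annulus $p\le|x|\le1/p$ and satisfy

$$f(p\omega)=-(q/a\omega)^3f(\omega)\qquad\text{for }\omega^2=q/p. \tag{3.2}$$

Define $\mathcal R_2$ in the same way, with $b$ in place of $a$.

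For $|y|=|z|=1$, Lemma 2.1 shows that $K(\cdot,y,z)$ has no poles in the annulus. It satisfies (3.2), because $\Pi_a$ does so for every $w$ and the relation persists under continuation. Thus $K(\cdot,y,z)\in\mathcal R_1$, and likewise $K(x,\cdot,z)\in\mathcal R_2$. The operators $A_k,\tilde A_k$ map $\mathcal R_k$ into $H_k$, since the poles at $\pm1$ cancel by evenness.

For $f,g\in\mathcal R_1$ put

$$\Omega(x)=\frac{\theta(x^{-2};q)}{\theta(qx^2;p)}\prod_{j=1}^8\Gamma\Bigl(\frac{pq^2x}{U_j},\frac{pq}{U_jx}\Bigr)\,\bigl[f(qx)g(x)-f(x)g(qx)\bigr].$$

By (1.2),

$$\frac{gA_1f-fA_1g}{\Gamma(x^{\pm2})\prod_j\Gamma(U_jx^\pm)}=\Omega(x)-\Omega(x/q). \tag{3.3}$$

On $1\le|x|\le1/q$ the only possible poles of $\Omega$ are at $qx^2=1$, where the bracket vanishes.

The analogous function $\tilde\Omega$ for $\tilde A_1$ has possible poles on $1\le|x|\le1/p$ at $px^2=1,\ q,\ 1/q$. These cancel by evenness, by (3.2), and by $\tilde\Omega(1/px)=-\tilde\Omega(x)$, respectively. We draw two conclusions, which hold for $\mathcal R_2$ as well.

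(a) By (3.3) and Cauchy's theorem, $A_1$ and $\tilde A_1$ are symmetric on $\mathcal R_1$.

(b) Their joint eigenspaces in $\mathcal R_1$ are at most one-dimensional. To see this, let $f,g\ne0$ lie in one of them. They extend meromorphically to $\mathbb C^*$ by the difference equation. Then $\Omega$ is $q$-periodic without poles, and $\Omega(1)=0$, so $\Omega=0$. Hence $f/g$ is invariant under $x\mapsto qx$, and in the same way under $x\mapsto px$. So it is constant.

Let $K_z:H_2\to H_1$ be the integral operator with kernel $K(\cdot,\cdot,z)$. Its range lies in $\mathcal R_1$, and that of $K_z^*$ lies in $\mathcal R_2$. By (1.5) and (a), $A_1K_z=K_zA_2$ on $\mathcal R_2$ and $A_2K_z^*=K_z^*A_1$ on $\mathcal R_1$. The same holds with tildes.

Consider the compact operator $Q=K_zK_z^*+K_{z'}K_{z'}^*$. An eigenspace with nonzero eigenvalue is finite-dimensional, lies in $\mathcal R_1$, and is invariant under $A_1$ and $\tilde A_1$. Its elements extend meromorphically to $\mathbb C^*$ by the resulting system of difference equations. On meromorphic functions $A_1$ and $\tilde A_1$ commute term by term, because $B(px)=B(x)$ and the constant $V(px)/V(x)=a^6(pq)^{-3}$ is symmetric in $p,q$.

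So $(\ker Q)^\perp$ has an orthonormal basis of joint eigenfunctions in $\mathcal R_1$. By (b), $K_zK_{z'}^*$ is diagonal in this basis, and it vanishes on $\ker Q$. Therefore it is self-adjoint, which is (3.1). $\square$

The next step is a Hilbert space version of a known criterion for the orthogonal decomposition of tensors, cf. [2].

*Proof of Theorem 1.2(i).* For $h\in H_3$ put $K_h=\int K_zh(z)\,dm_3(z)$. Lemma 3.1, with integration over $y$ and over $x$, gives

$$K_hK_{h'}^*=K_{h'}K_h^*,\qquad K_h^*K_{h'}=K_{h'}^*K_h.$$

Hence $K_{h_1}K_{h_2}^*K_{h_3}K_{h_4}^*$ is symmetric in $h_1,\dots,h_4$. So the compact self-adjoint operators $K_hK_{h'}^*$ commute. Choose joint eigenvectors $\varphi_n$ that form an orthonormal basis of the closed span of the ranges of the $K_h$.

The spaces $\{K_h^*\varphi_n:h\in H_3\}$ are nonzero and mutually orthogonal. The tensor $\sum_nK_h^*\varphi_n\otimes K_{h'}^*\varphi_n$ represents $K_h^*K_{h'}$, so it is symmetric in $h,h'$. By orthogonality each of its terms is symmetric. Hence each of these spaces is one-dimensional.

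It follows that $K=\sum_nC_n\varphi_n\otimes\psi_n\otimes\chi_n$, with $C_n>0$, orthonormal $\psi_n$ and unit vectors $\chi_n$. Finally, Lemma 3.1 with integration over $z$ says that

$$\sum_{n,m}C_nC_m\langle\chi_n,\chi_m\rangle\,\varphi_n(x)\psi_n(y)\varphi_m(x')\psi_m(y')$$

is symmetric in $x,x'$. This forces $\langle\chi_n,\chi_m\rangle=0$ for $n\neq m$. $\square$

For part (ii) we continue (1.6) off the circle. Write $\|x\|=\max(|x|,1/|x|)$ and $\mu=\max(a,b,c)^3$.

**Lemma 3.2.** *Let $G$ be meromorphic on $\|z\|<\rho$, where $\rho>1$, and without poles on the unit circle. Then $F(x,y)=\oint K(x,y,z)G(z)\,dz/z$ extends meromorphically to*

$$\|x\|\|y\|<\rho_1=\min(\rho/\mu,\,1/pq).$$

*If $\rho_1=1/pq$, then $A_1F=A_2F$ and $\tilde A_1F=\tilde A_2F$ near $|x|=|y|=1$.*

*Proof.* Call a pole in $z$ inner or outer according to its position for $|x|=|y|=1$. By Lemma 2.1, if $\|x\|\|y\|<1/pq$, each inner pole satisfies $|z|<1$ or $|z|\le\mu\|x\|\|y\|$. The reciprocals of the outer poles satisfy the same bounds.

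For $(x,y)$ in a compact part of the region choose $\rho'<\rho$ above these bounds. On $\|z\|\le\rho'$ write $KG=H/(hP_1P_2)$. Here $H$ is holomorphic, $h$ is free of $z$, and $P_1,P_2$ are polynomials in $z$ vanishing only at inner and outer poles, respectively. Their resultant has the form $r=\alpha_1P_1+\alpha_2P_2$ with polynomials $\alpha_1,\alpha_2$. It is nonzero for $|x|=|y|=1$. Then

$$hrF=\oint_{|z|=1/\rho'}\frac{\alpha_1H}{P_2}\frac{dz}z+\oint_{|z|=\rho'}\frac{\alpha_2H}{P_1}\frac{dz}z$$

gives the continuation.

This formula is also meromorphic in the parameters of $K$, with $G$ kept fixed. It agrees with integration over any cycle that separates the inner from the outer poles. For generic $x,y$ and generic nearby parameters, one such cycle serves for all the shifted kernels in (1.5). So the difference equations hold generically, and hence identically. $\square$

*Proof of Theorem 1.2(ii).* By (1.6) and its permuted versions, $\varphi_n,\psi_n,\chi_n$ are holomorphic near the unit circle. Apply Lemma 3.2 repeatedly to these three identities. Since $\mu<1$, all three functions are meromorphic on $\|x\|<1/pq$, and

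$$(A_1\varphi_n)(x)\,\psi_n(y)=\varphi_n(x)\,(A_2\psi_n)(y).$$

Separation of variables gives the eigenvalue equations with a common eigenvalue. These equations continue the functions to $\mathbb C^*$. The other operators are treated in the same way. $\square$

## 4. Proof of completeness

For $\sqrt{pq}<r<1$ let $M(r)$ be the operator with kernel $\Gamma(rx^\pm z^\pm)/\Gamma(r^2)$ on the even functions in $L^2(\nu)$, and put $M(1)=1$. This is the operator of the elliptic Bailey lemma, cf. [17]. The injectivity argument below is in the spirit of [15].

**Lemma 4.1.** *The operators $M(r)$ are self-adjoint, injective, and strongly continuous in $r\in(\sqrt{pq},1]$.*

*Proof.* For $r<1$ we have

$$\Gamma(rx^\pm z^\pm)=\exp\sum_{n\ge1}\frac{r^n-(pq/r)^n}{n(1-p^n)(1-q^n)}(x^n+x^{-n})(z^n+z^{-n}).$$

Expansion of the exponential gives a sum of terms $h(x)h(z)$ with real $h$ and positive coefficients. All powers of $x+1/x$ occur among the $h$. So $\langle M(r)f,f\rangle=0$ implies $f=0$.

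Continuity is in question only at $r=1$. Write the kernel as $P_rQ_r$, where

$$P_r(x,z)=\frac{1-r^2}{|1-rxz|^2\,|1-rz/x|^2}$$

is the Poisson kernel for the Chebyshev polynomials of the second kind. The factor $Q_r$ is continuous up to $r=1$. With respect to $d\nu_0=|1-z^2|^2dz/4\pi\mathrm iz$, the positive kernels $P_r$ define contractions that tend strongly to $1$. Approximating $Q_1$ uniformly by sums of products, we find that $M(r)$ tends strongly to multiplication by $Q_1(x,x)\,d\nu/d\nu_0$. This function equals $1$. $\square$

Assume $a\le c$. Then $(a/c)^2=a^2b/bc^2>pq$, so we can define $S:H_3\to H_1$ by

$$Sf=\Gamma(ac^2x^\pm)\,M(a/c)\Bigl[\frac{f(z)}{\Gamma(a^2cz^\pm)}\Bigr].$$

By Lemma 4.1, $S$ is injective with dense range. Let $L_y:H_3\to H_1$ have kernel $K(\cdot,y,\cdot)$, and put

$$y_0=\frac1{bc^2},\qquad\gamma=\Gamma(b^2c^4,\ d_1/c^2,\dots,d_6/c^2).$$

**Proposition 4.2.** *Suppose that none of $b^2c^4$, $c^2/d_1,\dots,c^2/d_6$ has the form $p^iq^j$ with $i,j\in\mathbb Z_+$. Then $\gamma\ne0,\infty$, the operator $L_y$ is meromorphic on $1\le|y|<y_0$, and*

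$$\lim_{y\uparrow y_0}\frac{L_y}{\Gamma(a^2by,c^2by)}=\gamma S\quad\text{strongly}. \tag{4.1}$$

*Proof.* The claim on $\gamma$ is read off from the zeros and poles of $\Gamma$.

Put $\beta=by$, and let $|x|=|z|=1$ and $1\le|y|<y_0$. Then $|\beta|<c^{-2}$. A triple product in Lemma 2.1 that contains $\beta$ at most once has modulus less than $1$. One that contains $\beta$ twice and involves $x$ or $z$ has modulus less than $pq/c^3<1$. So the hypersurfaces that meet this region depend on $y$ alone, and $L_y$ is meromorphic.

Next we isolate the singular part. Write $t_1=\beta$ and $g(w)=\Gamma(\beta w)g_1(w)$. We claim that

$$\begin{aligned}I(t;d)={}&-\beta^{-3}\,I(p\beta,q\beta,t_2,\dots,t_6;\ 1/\beta,d_1,\dots,d_6)\\&+g_1(1/\beta)\int g_1(\beta^{1/2}\xi^\pm)\,\Gamma(pq\beta^{3/2}\xi^\pm)\,d\nu(\xi)\end{aligned} \tag{4.2}$$

if $|\beta|>1$, $pq|\beta|^{3/2}<1$, and $|t_r^2\beta|<1$ for $r\ge2$.

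By continuation it suffices to take $|\beta|$ close to $1$ and the other parameters small. Consider the integrals $J_m$ with $P=1$, where $\mathcal C$ is the unit circle minus a small circle around $1/\beta$. The terms without a residue sum to the first term of (4.2), because $\Gamma(u)=-u^{-1}\Gamma(pu,qu,1/u)$. Terms with two or three residues vanish. In the three terms with one residue, move the other two contours to $|w|=|\beta|^{1/2}$. Summation over $m$ then restricts them to $w_1w_2=\beta$ and gives the second term. Both series converge absolutely, so (2.1) holds with $P=1$. This proves (4.2).

Now let $y\uparrow y_0$, so that $\beta\uparrow c^{-2}$. Apply Lemma 2.1 to the first term of (4.2) at $\beta=c^{-2}$. A triple product with one, two or three factors from $p\beta,q\beta$ is bounded by $\max(p,q)$, $pq/c^3$ or $(pq/c^3)^2$, respectively. The hypersurfaces of the first family are avoided by hypothesis. So this term stays bounded, and it disappears after division by $\Gamma(c^2\beta)$.

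The second term, divided by $\Gamma(a^2\beta,c^2\beta)$, is the kernel with respect to $\nu$ of

$$\Gamma(y^{-2},\beta d_1,\dots,\beta d_6)\ \Gamma(ax^\pm/\beta)\ M(a\sqrt\beta)\ G_\beta\ M(c\sqrt\beta)\ \Gamma(cz^\pm/\beta).$$

Here $G_\beta$ is multiplication by

$$\Gamma(b^2\beta^{-1/2}\xi^\pm,\ pq\beta^{3/2}\xi^\pm)\prod_j\Gamma(d_j\beta^{-1/2}\xi^\pm).$$

By Lemma 4.1 this operator tends strongly to

$$\gamma\,\Gamma(ac^2x^\pm)\,M(a/c)\,\Gamma(b^2cz^\pm)\prod_j\Gamma(cd_jz^\pm).$$

Multiplication by $dm_3/d\nu$ gives (4.1). $\square$

*Proof of Theorem 1.2(iii).* If $f$ is orthogonal to all $\chi_n$, then $L_yf=0$ for $|y|=1$, and hence identically in $y$. By (4.1), $Sf=0$, so $f=0$. Thus the $\chi_n$ are complete.

Continuing $L_y\chi_n=C_n\psi_n(y)\varphi_n$ in the same way, we obtain

$$\gamma S\chi_n=C_n\psi_n^*\,\varphi_n,\qquad \psi_n^*=\lim_{y\uparrow y_0}\frac{\psi_n(y)}{\Gamma(a^2by,c^2by)}\ne0. \tag{4.3}$$

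Since $S$ has dense range, the $\varphi_n$ are complete. For the $\psi_n$ interchange $(a,x)$ and $(b,y)$. $\square$

## 5. Special and limiting cases

*Ruijsenaars' integral equation.* For $a<c$ the operator $S$ is, up to weight factors, a Hilbert–Schmidt operator of the kind used in [16] to define the eigenfunctions. By (4.3), $\chi_n$ and $\varphi_n$ are its singular functions. So that integral equation is the residue of (1.6) at $y=y_0$.

*Three equal operators.* Let $a=b=c$, under the hypothesis of Theorem 1.2(iii). Then $S=1$, and by (4.3) the three bases agree up to signs. We obtain a six-parameter formula of Gegenbauer type,

$$\frac{\varphi_n(x)\,\varphi_n(y)}{\varphi_n^*}=\frac1\gamma\int K(x,y,z)\,\varphi_n(z)\,dm_1(z),\qquad \varphi_n^*=\lim_{y\uparrow a^{-3}}\frac{\varphi_n(y)}{\Gamma(a^3y)^2}.$$

In this case $K$ defines a commutative and associative convolution on $H_1$.

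*The limit $p\downarrow0$.* Take generic $a,b,c,d,e\in(0,1)$ with $e<a,b<c$ and $d,q<c^2$. Put $d_1=d$, $d_2=pq/e$ and $d_3=\dots=d_6=\delta$. By (1.3), $\delta$ is of order $\sqrt p$, and the parameters are admissible for small $p$.

As $p\downarrow0$ we have $\Gamma(u)\to1/(u;q)_\infty$, $\Gamma(pq/u)\to(u;q)_\infty$ and $\Gamma(\delta u)\to1$. So $K$ tends uniformly to

$$K_0=\frac{(q;q)_\infty^2}6\int_T\prod_{i\ne j}(w_i/w_j;q)_\infty\prod_{i=1}^3\frac{(ew_i;q)_\infty}{(d/w_i,aw_ix^\pm,bw_iy^\pm,cw_iz^\pm;q)_\infty}\,dw.$$

Write the Askey–Wilson polynomials $p_n$ of [1] as functions of $x=e^{\mathrm i\theta}$. The functions

$$f_n(x)=\frac{p_n(x;ad,e/a,ab^2,ac^2)}{(adx^\pm,ab^2x^\pm,ac^2x^\pm;q)_\infty}$$

form an orthogonal basis of the limiting space $H_1$. Define $g_n(y)$ and $h_n(z)$ by permuting the pairs.

Apply the Askey–Wilson integral termwise to the ${}_4\varphi_3$-series for $h_n$. This gives $Sh_n=\lambda_nf_n$, and the known norms give $\sigma_n=\|Sh_n\|^2/\|h_n\|^2$:

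$$\lambda_n=\Bigl(\frac ac\Bigr)^n\frac{(a^2b^2dq^n;q)_\infty}{(b^2c^2dq^n;q)_\infty},\qquad \sigma_n=\Bigl(\frac ac\Bigr)^{2n}\frac{(a^2b^2dq^n,a^2eq^n;q)_\infty}{(b^2c^2dq^n,c^2eq^n;q)_\infty}.$$

The relation $L_yS^*S=SS^*L_y$ for $|y|=1$ follows from (4.3) and passes to the limit. Since the $\sigma_n$ decrease strictly, $L_yh_n$ is a multiple of $f_n$. The same argument with $(a,x)$ and $(b,y)$ interchanged shows that $\int K_0h_n\,dm_3$ is a constant times $f_n(x)g_n(y)$.

To find the constant we use (4.1) at $p=0$. This is allowed: since $q<c^2$, the first term of (4.2) is an integral over $T$, so both terms have limits. By the maximum principle across $|by|=1$, their sum continues $K_0$, and the proof of (4.1) applies unchanged. Now

$$p_n(y_0;bd,e/b,ba^2,bc^2)=(bc^2)^{-n}(b^2c^2d,c^2e,a^2b^2c^2;q)_n,$$

and we arrive at

$$\begin{aligned}\frac{(q;q)_\infty}{4\pi\mathrm i}\oint &K_0(x,y,z)\,p_n(z;cd,e/c,ca^2,cb^2)\,\frac{(z^{\pm2};q)_\infty}{(ez^\pm/c;q)_\infty}\frac{dz}z\\&=(abc)^n\,(c^2eq^n,a^2b^2dq^n,a^2b^2c^2q^n;q)_\infty\,f_n(x)\,g_n(y).\end{aligned} \tag{5.1}$$

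By analytic continuation, (5.1) holds for $0<|a|,|b|,|c|<1$, $|d|<1$ and $|e|<|c|$. For $d=e=0$ it links three families of Al-Salam–Chihara polynomials, with parameters $(ab^2,ac^2)$, $(ba^2,bc^2)$ and $(ca^2,cb^2)$.

## 6. Concluding remark

Take $v$ copies of $K$ and join them into a connected trivalent graph, by integrating pairs of variables of the same kind against $m_1$, $m_2$ or $m_3$. By Theorem 1.2 the result is $\sum_nC_n^v$ times one eigenfunction for each free variable. It therefore does not depend on the shape of the graph. For these gluings, this is the independence of the pair-of-pants decomposition expected in [11] and [14].

We have not determined the parameters for which $K$ is positive on the torus. We also have not proved completeness on the hypersurfaces excluded in Theorem 1.2(iii).
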